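# Delay-robust finite-time stabilization of two coupled hyperbolic PDEs with arbitrary boundary reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing delay-robust linear designs for two heterodirectional hyperbolic equations require the product of the boundary reflections to be smaller than one in modulus. We remove this condition. For arbitrary reflections and any bound $D$, we construct one linear time-periodic controller that brings the state to zero in finite time for every constant actuation delay in $[0,D]$. The settling time tends to the minimal control time as $D\to0$. The controller compensates the unknown delay by time reversal, without estimating it. We also show that the classical condition is exactly the right one in two cases: time-invariant linear controllers, and time-varying delays.

## I. Introduction

In this paper, we show that strong boundary reflections do not prevent the delay-robust stabilization of two heterodirectional linear hyperbolic Partial Differential Equations (PDEs). Nor does delay-robustness require giving up finite-time convergence. For constant delays, the known obstructions come from the time invariance of the controller, and a linear periodic controller removes them.

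The backstepping law of [2] drives such systems to zero in the minimal time $\tau$. However, arbitrarily small delays can destabilize hyperbolic feedback loops [3], [4]. Auriol, Aarsnes, Martin and Di Meglio [1] described this phenomenon in terms of the product $\rho q$ of the **proximal reflection** $\rho$ (at the actuated boundary) and the **distal reflection** $q$. They proved that delay-robust stabilization is impossible if $|\rho q|>1$, that the law of [2] has no delay margin if $|\rho q|>1/2$, and that a slower law tolerates small delays if $|\rho q|<1$. They left the critical case open for coupled equations.

This analysis has been extended to larger systems [5], output feedback [6] and filtered laws [7], [8]. These works keep the condition $|\rho q|<1$ or its matrix analogue, which the recent paper [9] also assumes and describes as necessary. All of them use time-invariant controllers.

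For finite-dimensional plants, periodic controllers are known to give arbitrarily large gain margins [10] and delay margins [11]. They also give finite-time convergence when the delay is known [12]. Prescribed switching delays can stabilize a string [13], and nonlinear adaptive laws can identify an input delay exactly [14]. We know of no earlier linear controller that stabilizes the present system for a whole interval of delays when $|\rho q|\ge1$.

Our main contribution is the first of the following results.

- **Linear periodic controllers.** For *every* value of $\rho q$, every $D>0$ and every $T>\tau+2D+\min(\tau,D)$, one controller brings the state to zero at time $T$ for all constant delays in $[0,D]$ (Theorem 3). If $\rho q\neq0$, no causal controller does better than $\tau+2D$ (Theorem 4). With a longer settling time, one boundary measurement suffices (Theorem 5).
- **Linear time-invariant controllers.** If $|\rho q|<1$, a static law is time-optimal without delay and remains stable for small delays, so the threshold $1/2$ disappears (Theorem 1). If $|\rho q|\ge1$, every such controller fails for almost every delay (Theorem 2).
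- **Time-varying delays.** Uniform stabilization is possible if and only if $|\rho q|<1$, even with nonlinear time-varying controllers (Theorem 6).

Our approach starts from the delay equation derived in [1]. The controller sends a copy of the required input through the actuator, records it on arrival, and reverses it in time. This turns the unknown delay into an equal advance. The principle is that of time-reversal mirrors in acoustics [15]. We place it in a feedback loop, erase the probing signals exactly, and make them arbitrarily short. As a by-product, the construction extends to null-controllable linear systems whose applied input is measured (Theorem 7).

Section II presents the idea on transport equations. Section III introduces the coupled system and treats time-invariant controllers. Section IV gives the periodic controller and discusses its scope. Section V concludes.

## II. A tutorial example: transport equations

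### A. Description of the system

Let $\lambda,\mu>0$ and consider $u_t+\lambda u_x=0$, $v_t-\mu v_x=0$ on $[0,1]$, with

$$u(t,0)=qv(t,0),\qquad v(t,1)=\rho u(t,1)+W(t),\qquad W(t)=U(t-\delta).\tag{1}$$

Here $U$ is the commanded input, $W$ is the applied input, and $\delta\in[0,D]$ is unknown. Throughout the paper,

$$\tau=\frac1\lambda+\frac1\mu,\qquad a=\rho q.$$

The trace $b=v(\cdot,1)$ satisfies $b(t)=ab(t-\tau)+W(t)$. The law $U=-\rho u(t,1)$ replaces the right-hand side by $a\,[b(t-\tau)-b(t-\tau-\delta)]$. At the frequency $\pi/\delta$, it doubles the reflection that it was meant to cancel.

### B. Compensating the delay by time reversal

Let $f$ be the free response, which is known from the initial state. Set $T=2\tau+2D$. The applied input $w=-f\,\mathbf 1_{[T-\tau,T]}$ would bring the state to zero at time $T$. To apply it, the controller must command $w(\cdot+\delta)$.

Consider the probe $z(t)=w(T-t)$, supported in $[0,\tau]$. The command $z(t)-az(t-\tau)$ adds exactly $z(t-\delta)$ to $b$. By time $\tau+D$, the controller has therefore recorded the echo

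$$e(t)=b(t)-f(t)=w(T-t+\delta).$$

Reversing the echo gives $e(T-t)=w(t+\delta)$, which is the required command. It is not needed before time $\tau+D$. Every operation is linear and independent of $\delta$, and the size of $a$ plays no role.

## III. General case of two coupled equations

### A. Description of the system

We now consider

$$u_t+\lambda u_x=\sigma^{+-}(x)v,\qquad v_t-\mu v_x=\sigma^{-+}(x)u,\tag{2}$$

with the boundary conditions (1). The couplings are continuous, $q\ne0$, $\rho\in\mathbb R$, and the state belongs to $L^2(0,1)^2$.

**Definition 1.** A controller, linear or not, is *causal* if $U|_{[0,t]}$ is a square-integrable function determined by the state on $[0,t]$, for each $t$. The delay line is *empty* at time $t$ if $U=0$ on $[t-\delta,t)$. A controller has *settling time $T$ on $[0,D]$* if, for every $\delta\in[0,D]$, every solution starting at $t=0$ with an empty line vanishes for $t\ge T$.

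### B. A distributed-delay equation

We use the following known reduction.

**Lemma 1** ([2]; [1, Section III-B]). There is a boundedly invertible Volterra transformation $(u,v)\mapsto(\alpha,\beta)$ with bounded kernels, where

$$\beta(t,x)=v(t,x)-\int_0^x\big(K^{vu}(x,\xi)u(t,\xi)+K^{vv}(x,\xi)v(t,\xi)\big)d\xi,$$

with the following properties. The trace $b(t)=\beta(t,1)$ extends to $t>-\tau$ so that

$$\beta(t,x)=b\Big(t-\frac{1-x}{\mu}\Big),\qquad \alpha(t,x)=q\,b\Big(t-\frac1\mu-\frac x\lambda\Big).$$

Moreover, there are bounded functions $N,M$, supported in $[0,\tau]$, such that for $t>0$

$$(\mathcal Pb)(t):=b(t)-ab(t-\tau)+(N*b)(t)=W(t),\tag{3}$$

$$(\mathcal Qb)(t):=qb(t-\tau)+(M*b)(t)=u(t,1).\tag{4}$$

We identify the state at time $t$ with $b_t=b(t+\cdot)\in L^2(-\tau,0)$. The solution map $(b_0,W)\mapsto b$ of (3) is linear, causal and bounded on bounded time intervals. We denote by $f$ the solution with $W=0$. If $z$ vanishes for $t<0$, uniqueness gives

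$$W=\mathcal Pz\quad\Longrightarrow\quad b=f+z.\tag{5}$$

Hats denote Laplace transforms, and $P(s)=1-ae^{-\tau s}+\hat N(s)$.

### C. Time-invariant controllers

The law of [2] is

$$U_{BS}=-\rho u(t,1)+\int_0^1\big(K^{vu}(1,\xi)u+K^{vv}(1,\xi)v\big)d\xi=\mathcal Pb-b.$$

We add a term that vanishes along its delay-free trajectories.

**Theorem 1.** Let $|a|<1$ and $2|a|-1<\kappa<1$, and consider the static law

$$U(t)=U_{BS}(t)+\kappa\,\beta(t,1).\tag{6}$$

For $\delta=0$, the state vanishes for $t\ge\tau$. For $\delta>0$, the closed loop is exponentially stable whenever

$$\|N-N(\cdot-\delta)\|_{L^1(\mathbb R)}<c_0:=\tfrac14(1-\kappa)(1+\kappa-2|a|).\tag{7}$$

This condition holds for all sufficiently small $\delta$.

*Proof.* We have $U=\mathcal Pb-(1-\kappa)b$. For $\delta=0$, equation (3) reduces to $(1-\kappa)b=0$.

Let $\delta>0$ and $\zeta=ae^{-\tau s}$. The characteristic function of the closed loop is

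$$\Delta(s)=(1-\zeta)-e^{-\delta s}(\kappa-\zeta)+(1-e^{-\delta s})\hat N(s).$$

For $\Re s\ge0$ we have $|\zeta|\le|a|$, so

$$|1-\zeta|^2-|\kappa-\zeta|^2=(1-\kappa)(1+\kappa-2\Re\zeta)\ge4c_0.$$

Since $|1-\zeta|+|\kappa-\zeta|\le4$, it follows that

$$|\Delta(s)|\ge c_0-\|N-N(\cdot-\delta)\|_{L^1}>0.$$

The derivative $\Delta'$ is bounded on $\Re s\ge-1$. Hence $1/\Delta$ is bounded on $\Re s\ge-\gamma$ for some $\gamma>0$.

The function $b\mathbf 1_{t>0}$ is the unique causal solution of a convolution equation with symbol $\Delta$. The right-hand side $\phi$ is supported in $[0,\tau+\delta]$, and its norm is bounded in terms of the initial state and the initial content of the line. The Paley–Wiener theorem, applied to $\hat\phi/\Delta$, gives $\|e^{\gamma t}b\|_{L^2(0,\infty)}\le C\|\phi\|$. This proves exponential stability. The last assertion follows from the continuity of translations in $L^1$. ∎

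**Remark 1.** The instability result of [1] for $|a|>1/2$ concerns $\kappa=0$. For the value $a=0.85$ simulated there, any $\kappa\in(0.7,1)$ restores a delay margin. Law (6) uses both traces at $x=1$, and the proof assumes that they undergo the same delay.

Now consider any well-posed linear time-invariant controller fed by the state and its traces. By Lemma 1, it has the form $\hat U=C(s)\hat b$, with $C$ holomorphic and bounded on some right half-plane. The transfer function from a disturbance added to $W$ to $b$ is

$$G_\delta=(P-e^{-\delta s}C)^{-1}.$$

The frequency-domain results of [4] provide sequences of destabilizing delays. Averaging over $\delta$ gives more.

**Theorem 2.** Suppose $|a|e^{\gamma\tau}\ge1$. For almost every $\delta>0$, the function $G_\delta$ has no bounded holomorphic extension to $\Re s>-\gamma$. In particular, if $|a|\ge1$, the loop is $L^2$-unstable for almost every delay.

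*Proof.* Fix $0<\delta_0<\delta_1$ and $K>0$. Let $E$ be the set of $\delta\in[\delta_0,\delta_1]$ for which such an extension exists and is bounded by $K$. It suffices to prove $|E|=0$.

On a half-plane $\Re s>r$ with $r$ large, we have $|P|\ge1/2$ and $|Ce^{-\delta_0s}|\le1/4$. There,

$$G_\delta=\sum_{j\ge0}P^{-j-1}C^je^{-j\delta s},$$

and the $j$th term is bounded by $2^{1-j}$. By Vitali's theorem, $E$ is closed and $G_\delta$ depends continuously on $\delta\in E$, locally uniformly in $s$. If $|E|>0$, the functions

$$H_n(s)=\frac1{|E|}\int_EG_\delta(s+2\pi in/\tau)\,d\delta$$

are holomorphic and bounded by $K$ on $\Re s>-\gamma$.

Fix $s$ with $\Re s>r$ and let $n\to\infty$. By the Riemann–Lebesgue lemma, the contribution of each term $j\ge1$ tends to zero, and so does $\hat N(s+2\pi in/\tau)$. Thus $H_n(s)\to(1-ae^{-\tau s})^{-1}$. By Montel's theorem, this limit is bounded by $K$ on $\Re s>-\gamma$. This is impossible, since it has poles with real part $\tau^{-1}\ln|a|\ge-\gamma$. ∎

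## IV. A time-periodic control law

### A. Control law

The probe of Section II lasts $\tau$ units of time. To shorten it, we compress it. Compression multiplies the effect of the delay, but two compressions of opposite orientation leave exactly the desired advance.

Fix $p>0$ and a real $c\neq0$. For a $p$-periodic function $g$ and a compactly supported function $e$, define

$$(E_cg)(t)=g(ct)\,\mathbf 1_{[0,p/|c|)}(t),\qquad (F_ce)(\theta)=\sum_{k\in\mathbb Z}e\Big(\frac{\theta+kp}{c}\Big).$$

The function $F_ce$ is $p$-periodic. Both operators are bounded in $L^2$ when $e$ is supported in a fixed bounded interval.

**Lemma 2.** For every $\delta$, we have $F_c\big[(E_cg)(\cdot-\delta)\big]=g(\cdot-c\delta)$.

*Proof.* Exactly one of the points $(\theta+kp)/c-\delta$ lies in $[0,p/|c|)$. Its contribution is $g(\theta+kp-c\delta)=g(\theta-c\delta)$. ∎

We can now state the main result.

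**Theorem 3.** Let $\rho\in\mathbb R$, $q\neq0$, $D>0$ and

$$T>\tau+2D+\min(\tau,D).$$

There is a linear causal controller, periodic with period $\Theta=T+D$, with the following properties.

1. It has settling time $T$ on $[0,D]$.
2. For every $\delta\in[0,D]$, every initial time $t_0$, and arbitrary contents of the delay line and of the controller's memory, the state vanishes for $t\ge t_0+2\Theta$. Before that time, its norm is at most a constant times the norm of the data, uniformly in $\delta$ and $t_0$.

In particular, every settling time $T>\tau$ is compatible with a positive delay margin.

*Proof.* We describe the cycle $[0,\Theta)$. The controller erases its memory and repeats the cycle at each multiple of $\Theta$.

At time $0$, it reads $b_0$ and computes $f$ and

$$w=-\mathcal P\big(f\,\mathbf 1_{[T-\tau,\infty)}\big).\tag{8}$$

Since $\mathcal Pf=0$ for $t>0$, the function $w$ is supported in $[T-\tau,T]$. By (5), it suffices to obtain

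$$W=\mathcal Pz(\cdot-\delta)+w,\tag{9}$$

where $z$ vanishes for $t<0$ and $z(\cdot-\delta)$ vanishes for $t>T-\tau$. Indeed, (9) gives $b=f\mathbf 1_{t<T-\tau}+z(\cdot-\delta)$, so the state is zero from time $T$ on. The hypothesis on $T$ places us in at least one of two cases.

*Case 1: $T\ge2\tau+2D$.* Set

$$z(t)=w(T-t),\qquad e=(b-f)\mathbf 1_{[0,\tau+D]},\qquad U=\mathcal Pz+e(T-\cdot).\tag{10}$$

The last term is supported in $[T-\tau-D,T]$, and $T-\tau-D\ge\tau+D$. The law is therefore causal, and $U=\mathcal Pz$ before time $\tau+D$.

Assume that the line is empty at time $0$. Since $z(\cdot-\delta)$ is supported in $[0,\tau+D]$, equation (5) gives $e=z(\cdot-\delta)$. Hence $e(T-t)=w(t+\delta)$, and (9) holds.

*Case 2: $T>\tau+3D$.* Set

$$\varepsilon=\tfrac12(T-\tau-3D),\qquad t_1=D+\varepsilon,\qquad t_2=2t_1,\qquad p=\tau+D,\qquad m=p/\varepsilon.$$

The interval $J=[t_2,T)$ has length $p$. Let $g_0$ be the $p$-periodic function equal to $w$ on $J$. It vanishes on $[t_2,t_2+D)$, hence on $[T,T+D)$. Also, $w(\cdot+\delta)$ is supported in $[t_2,T]$. Consequently,

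$$g_0(\cdot+\delta)\,\mathbf 1_J=w(\cdot+\delta)\qquad(0\le\delta\le D).\tag{11}$$

The controller computes the following signals at the indicated times:

$$\begin{aligned}
t=0:&\quad z_1=E_mg_0,\\
t=t_1:&\quad g_1=F_m\big[(b-f)\mathbf 1_{[0,t_1]}\big],\qquad z_2=(E_{-m-1}g_1)(\cdot-t_1),\\
t=t_2:&\quad g_2=F_{-m-1}\big[(b-f)(\cdot+t_1)\,\mathbf 1_{[0,t_1]}\big].
\end{aligned}$$

It commands

$$U=\mathcal P(z_1+z_2)+g_2\mathbf 1_J.\tag{12}$$

The probes $z_1$ and $z_2$ are supported in $[0,\varepsilon]$ and $[t_1,t_1+\varepsilon]$. Thus no signal is used before it is computed.

Assume that the line is empty at time $0$. By (5),

$$b-f=z_1(\cdot-\delta)+z_2(\cdot-\delta)\quad\text{on }[0,t_2].$$

The first term is supported in $[0,t_1]$ and the second in $[t_1,t_2]$. Two applications of Lemma 2 give

$$g_1=g_0(\cdot-m\delta),\qquad g_2=g_1\big(\cdot+(m+1)\delta\big)=g_0(\cdot+\delta).$$

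By (11), equation (9) holds with $z=z_1+z_2$.

*Repetition of the cycle.* In both cases, $U$ is supported in $[0,T]$ within the cycle, whatever signals are measured or stored. The line is therefore empty at the end of every complete cycle. A cycle that starts with zero state and an empty line produces $U=0$. This proves property 1.

For property 2, let $k\Theta$ be the first multiple of $\Theta$ with $k\Theta\ge t_0+D$. The line is empty at that time, so the state vanishes from $k\Theta+T<t_0+2\Theta$ on. Until then, the solution is obtained by finitely many applications of bounded operators and shifts, whose norms are bounded independently of $\delta$ and $t_0$. ∎

The cancellation is exact, but stability does not depend on exact measurements or exact coupling coefficients.

**Corollary 1.** Add a disturbance $d$ to $W$ and an error $n$ to the measurement of $b$. If the line is empty at time $k\Theta$, then, uniformly in $\delta\in[0,D]$,

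$$\|b_{(k+1)\Theta}\|\le C\big(\|d\|_{L^2(k\Theta,(k+1)\Theta)}+\|n\|_{L^2(k\Theta-\tau,(k+1)\Theta)}\big).$$

Moreover, the loop remains exponentially stable for all $\delta\in[0,D]$ under sufficiently small errors in $(\rho,q,\sigma^{+-},\sigma^{-+})\in\mathbb R^2\times(L^\infty)^2$.

*Proof.* The state at the end of a cycle is a uniformly bounded linear function of $(b_{k\Theta},d,n)$, and it vanishes when $d=n=0$. This gives the estimate.

For the second claim, note that a snapshot of $(u,v)$ at time $t$ gives $b$ on $(t-\tau,t)$ through the nominal transformation. The controller can thus be implemented with finitely many snapshots per cycle. By the standard energy estimate including boundary traces, the maps $(u_0,v_0,W)\mapsto(u,v)(t)$ depend continuously, in operator norm, on the listed parameters. The map over one period is a finite sum of products of these maps, fixed bounded operators and shifts. It is therefore norm-continuous in the parameters, uniformly in $\delta$. It is zero at the nominal values, so it is a strict contraction nearby. ∎

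**Remark 2.** If no bound on $\delta$ is known, one can concatenate cycles designed for $D=1,2,3,\dots$. Once a cycle with $D\ge\delta$ is completed, the next one starts with an empty line and ends at zero. A single linear time-varying controller thus gives finite-time convergence for every constant delay $\delta\ge0$.

### B. The settling time

**Theorem 4.** Let $a\ne0$. The infimum of the settling times on $[0,D]$, over all causal controllers, is $\tau+2D$.

*Proof.* Suppose that a settling time $T<\tau+2D$ is achieved. Increasing $T$ if necessary, assume $T\ge\tau$. Choose $\delta_0$ with $(T-\tau)/2<\delta_0<D$.

For $\delta\in[\delta_0,D]$, we have $b=f$ up to time $\delta_0$. Hence $U|_{[0,\delta_0]}$ does not depend on $\delta$. Let $z$ be the response of (3) to this signal, from zero state and without delay. Then $b=f+z(\cdot-\delta)$ on $(0,2\delta_0)$, and so

$$f=-z(\cdot-\delta)\quad\text{a.e. on }I=(T-\tau,2\delta_0).$$

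Averaging over $\delta\in[\delta_0,D]$ shows that $f$ coincides almost everywhere on $I$ with a continuous function.

However, $f(t)-af(t-\tau)=-(N*f)(t)$ is continuous for $t>0$. A jump of $b_0$ at $\theta\in(-\tau,0)$ therefore reappears at $\theta+k\tau$, multiplied by $a^k$. Choosing $\theta+k\tau\in I$ gives a contradiction.

Conversely, let $T=\tau+2D+\varepsilon$. As in adaptive control [14], a nonlinear law can identify the delay. Command $\mathcal Pz$ with $z=\|b_0\|\mathbf 1_{[0,\varepsilon]}$. If $b_0\ne0$, the echo $b-f$ reveals $\delta$ by time $D+\varepsilon$. Then add the command $w(\cdot+\delta)$, with $w$ as in (8). It vanishes before $D+\varepsilon$, and (9) holds. ∎

The bound of Theorem 3 is thus within a factor $4/3$ of the optimum over all causal controllers. The ratio tends to one both as $D\to0$ and as $D\to\infty$.

### C. Output feedback

**Theorem 5.** Properties 1 and 2 of Theorem 3 hold with $T=4\tau+2D$ for a linear periodic controller that measures only $y(t)=u(t,1)$.

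*Proof.* Each cycle begins with $U=0$ for $\tau$ units of time. If the line is empty, both traces $u(\cdot,1)=y$ and $v(\cdot,1)=\rho y$ are known on this interval. They determine the state at its end through a bounded linear map, for instance the observer of [16], which converges in time $\tau$. Reset the clock to zero at that instant, and compute $f$ and $w$ with $T'=3\tau+2D$ in place of $T$.

The operator

$$\mathcal Q:L^2(0,\tau+D)\to L^2(0,2\tau+D)$$

is a nonzero multiple of an isometry plus a compact operator, so it has closed range. It is injective. Indeed, $\mathcal Qe=0$ means $(qe^{-\tau s}+\hat M(s))\hat e(s)=0$. Both factors are entire, and the modulus of the first tends to $|q|$ along the imaginary axis. Hence $\mathcal Q$ has a bounded left inverse $\mathcal Q^\dagger$.

Use (10) with $T'$ in place of $T$ and with

$$e=\mathcal Q^\dagger\big[(y-\mathcal Qf)\mathbf 1_{[0,2\tau+D]}\big].$$

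This signal is available at time $2\tau+D=T'-\tau-D$, when it is first needed. By (4) and (5), $e=z(\cdot-\delta)$. The rest of the proof of Theorem 3 is unchanged. ∎

A constant measurement delay $\delta'$ is also covered when $\delta+\delta'\le D$. The shifted state $(u,v)(t-\delta')$ obeys the same equations with input delay $\delta+\delta'$, so property 2 gives finite-time convergence.

### D. Interpretation of the results and outlook

#### 1) Time-varying delays

The construction relies on the probe and the final command undergoing the same delay. No controller can avoid an assumption of this kind.

For $0<\varepsilon\le1/2$, let $\mathcal D_\varepsilon$ be the set of smooth functions with $0<\delta(t)\le\varepsilon$ and $|\dot\delta(t)|\le\varepsilon$. Consider $W(t)=U(t-\delta(t))$, with $U=0$ for $t<0$.

**Theorem 6.**

1. Fix any causal controller and $r>0$. Let $m_k$ be the supremum of $\|b_{k\tau}\|$ over $\|b_0\|=r$ and $\delta\in\mathcal D_\varepsilon$. If all $m_k$ are finite, then $m_k\ge r|a|^k$ for all $k$.
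2. If $|a|<1$ and $\varepsilon$ is small enough, the law $U=N*b$ of [1] is exponentially stabilizing, uniformly over $\mathcal D_\varepsilon$.

The proof is in the Appendix. Uniform asymptotic stabilization under small time-varying delays is therefore possible if and only if $|\rho q|<1$.

#### 2) Other systems

Consider $\dot x=Ax+BW$ with Hilbert state and input spaces, where $A$ generates a strongly continuous semigroup and $B$ is admissible [17]. Let $W=U(\cdot-\delta)$.

**Theorem 7.** Suppose that this system is null-controllable in time $T_0$, and that the controller measures $x(k\Theta)$ and the applied input $W$. Then the conclusions of Theorem 3 hold for every $D>0$ and $T>T_0+3D$.

*Proof.* Let $\mathcal Nx$ be the control of least norm that steers $x$ to zero in time $T_0$. The operator $\mathcal N$ is linear and bounded. Follow Case 2 with $T_0$ in place of $\tau$, and let $w$ be $\mathcal Ne^{(T-T_0)A}x(0)$, shifted to $[T-T_0,T]$. Read the echoes from $W$ instead of $b-f$, and command

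$$U=z_1+z_2+(\mathcal Nx^*)(\cdot-t_2)+g_2\mathbf 1_J.$$

Here $x^*$ is the state that the undelayed input $z_1+z_2$ produces from zero at time $t_2$.

Lemma 2 holds for vector-valued signals, so the last term arrives as $w$ and cancels the free response at time $T$. By time invariance, the response to the other three terms vanishes from time $t_2+T_0+\delta\le T$ on. Finally, $U$ is supported in $[0,T]$, so the cycles repeat as before. ∎

This covers the systems of $n+m$ hyperbolic equations in [18], with a common delay on all inputs and arbitrary reflection matrices. It also covers the vibrating string, the classical example of non-robustness to delays [3]. In both cases, $W$ is given by boundary traces of the state.

**Remark 3.** For reversible systems, $W$ need not be measured. Suppose that $A$ generates a group, that the system is exactly controllable in time $T_0$, and that a bounded operator $R$ satisfies $R^2=I$ and $Re^{tA}=e^{-tA}R$. For undamped waves, $R$ changes the sign of the velocity.

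Set $L=T_0+D$. Choose a bounded linear $\mathcal M$ with $\int_0^{T_0}e^{-tA}B(\mathcal My)(t)\,dt=y$. Commanding $\mathcal My$ at the start of an interval of length $L$ maps $x$ to $e^{LA}(x+e^{-\delta A}y)$. Take $y=Rx(0)$ on the first interval and $y=-e^{LA}Re^{-LA}x(L)$ on the second. The operator $G=e^{-\delta A}R$ satisfies $G^2=I$, so for every $\delta\in[0,D]$,

$$x(2L)=e^{2LA}(I-G)(I+G)x(0)=0.$$

## V. Concluding remarks

For constant delays, neither the size of the reflections nor the size of the delay bound prevents finite-time stabilization by linear feedback. The condition $|\rho q|<1$ is the exact threshold for time-invariant linear controllers, and for arbitrary controllers facing time-varying delays. By Theorem 6, strongly reflecting plants remain fragile when the delay fluctuates.

Two questions remain open. We have located the best settling time of *linear* controllers only between $\tau+2D$ and $\tau+2D+\min(\tau,D)$. We also make no claim of robustness to errors in the velocities $\lambda$ and $\mu$, which Corollary 1 does not cover.

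## Appendix: proof of Theorem 6

*Part 1.* Fix $k\ge1$ and $h=\frac12\min(\varepsilon,\tau)$. Choose $\psi\in C_c^\infty(-h,0)$ with $0\le\psi\le1$ and $\psi=1$ on an interval $I$. For small enough $\eta>0$, all the delays

$$\delta(t)=h+\sum_{j=1}^k\xi_j\psi(t-j\tau),\qquad \xi_j\in[0,\eta],$$

belong to $\mathcal D_\varepsilon$. Iterating (3) gives, on $(-\tau,0)$,

$$b_{k\tau}=a^kb_0+\sum_{j=1}^ka^{k-j}W(j\tau+\cdot)+\mathcal K(b_0,W),\tag{13}$$

where $\mathcal K(b_0,W)=-\sum_ja^{k-j}(N*b)(j\tau+\cdot)$. The linear operator $\mathcal K$ is compact on $L^2(-\tau,0)\times L^2(0,k\tau)$, because convolution with $N$ is Hilbert–Schmidt on bounded intervals.

Let $(\phi_n)$ be an orthonormal sequence supported in $I$, and take $b_0=r\phi_n$. Then

$$\langle W(j\tau+\cdot),\phi_n\rangle=\int_IU(j\tau+\theta-h-\xi_j)\phi_n(\theta)\,d\theta.\tag{14}$$

This integral involves $U$ only before time $j\tau-h$. By causality, that part of $U$ depends only on $b_0$ and $\xi_1,\dots,\xi_{j-1}$. The integral is continuous in $\xi_j$. We may therefore choose $\xi_1,\dots,\xi_k$ successively so that each integral (14) equals its mean over $\xi_j\in[0,\eta]$. With this choice, its modulus is at most

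$$\|U\|_{L^2(0,k\tau)}\,\Big\|\frac1\eta\int_0^\eta\phi_n(\cdot+\xi)\,d\xi\Big\|_{L^2(\mathbb R)}.$$

The second factor tends to zero, since the averaging operator is compact on $L^2(I)$.

The first factor is bounded independently of $n$. Indeed, $m_0,\dots,m_{k+1}$ bound $W=\mathcal Pb$ in $L^2(0,(k+1)\tau)$. The map $t\mapsto t-\delta(t)$ has derivative in $[1/2,3/2]$, and the image of this interval contains $(0,k\tau)$.

Finally, $\mathcal K^*\phi_n\to0$ by compactness. Taking the inner product of (13) with $\phi_n$ gives $\langle b_{k\tau},\phi_n\rangle\to ra^k$. Hence $m_k\ge r|a|^k$.

*Part 2.* For $t>\varepsilon$, the closed loop satisfies

$$b(t)-ab(t-\tau)=\int\big[N(\nu-\delta(t))-N(\nu)\big]b(t-\nu)\,d\nu.$$

The right-hand side is bounded by $\omega(\varepsilon)\|b\|_{L^2(t-\tau-\varepsilon,t)}$, where

$$\omega(\varepsilon)=\sup_{0\le\delta\le\varepsilon}\|N(\cdot-\delta)-N\|_{L^2}\longrightarrow0\quad\text{as }\varepsilon\to0.$$

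Choose $\gamma>0$ with $|a|e^{\gamma\tau}<1$, and set $Y(S)=\|e^{\gamma t}b\|_{L^2(0,S)}$. The solution on $[0,\varepsilon]$ is bounded in terms of $\|b_0\|$, uniformly over $\mathcal D_\varepsilon$. Therefore

$$Y(S)\le\Big(|a|e^{\gamma\tau}+\omega(\varepsilon)\sqrt{\tau+\varepsilon}\,e^{\gamma(\tau+\varepsilon)}\Big)Y(S)+C\|b_0\|.$$

For small $\varepsilon$, the factor in parentheses is less than one. Thus $Y(S)\le C'\|b_0\|$ for all $S$, which gives $\|b_t\|\le C''e^{-\gamma t}\|b_0\|$. ∎
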